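\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\setsep}{\;;\;}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that the joint spectral radius is H\"older continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the joint spectral radius of compact sets of $d\times d$ matrices is locally H\"older continuous with the optimal exponent $1/d$. This contains the pointwise theorem of Epperlein and Wirth. The proof rests on a single convex hull construction, and it lowers the constant $d(2d+1)$ in the estimate of Colbrook and Stepaniants to $4$.
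\end{abstract}

\section{Introduction}
\label{sec:intro}

The joint spectral radius $\rho(\calM)$, which goes back to Rota and Strang \cite{RS60}, is the largest exponential growth rate of products formed from a set $\calM$ of $d\times d$ matrices. A general account is given in \cite{Jun09}.

The dependence of $\rho$ on $\calM$ has been clarified in several stages. Barabanov \cite{Bar88} proved continuity, and Wirth \cite{Wir02} proved local Lipschitz continuity on the irreducible sets, for which Kozyakin \cite{Koz10} found explicit constants. Epperlein and Wirth \cite{EW25} showed that $\rho$ is H\"older continuous at every compact set, with exponent $\frac{1}{d^2+d}$ in general and $\frac{1}{d+\varepsilon}$ at finite sets. Their upper estimate uses Barabanov norms on the irreducible blocks of $\calM$. Their lower estimate combines eigenvalue perturbation bounds for long products with an inequality of Bochi \cite{Boc03} and, for finite sets, with a theorem that Morris \cite{Mor10} obtained from multiplicative ergodic theory.

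Epperlein and Wirth conjectured local H\"older continuity with exponent $\frac1d$. This was recently established by Colbrook and Stepaniants \cite[Theorem~2.3]{CS26}, whose proof is the simplest we know of and the closest to ours. It puts an almost extremal norm into a normal form by means of an Auerbach basis and a singular value decomposition. The matrices are then split into a block triangular part and an error, and the large gaps between singular values are capped by a diagonal similarity. A separate lemma shows that this similarity does not enlarge block triangular matrices. Finally, long products are expanded binomially, and a second norm is built from the resulting growth bound.

In this paper the second norm is written down directly, as the convex hull of $d$ rescaled sections of the unit ball of the first. Its properties are checked for one matrix at a time with the triangle inequality, so none of the steps just listed is needed. We obtain
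\begin{enumerate}
\item local H\"older continuity of $\rho$ with exponent $\frac1d$, with the constant $4$ where \cite{CS26} has $d(2d+1)$;
\item as a special case, all parts of the main theorem of \cite{EW25};
\item as a by-product, the uniform trajectory bound conjectured in \cite{EW25} and proved in \cite[Theorem~2.1]{CS26}, again with a constant independent of $d$.
\end{enumerate}

Several of the ideas we use are due to others. Bounding a perturbation of $\rho$ by the eccentricity of an extremal norm is the method of \cite{Wir02,Koz10}. Geometric weights along an invariant flag appear in \cite[Proposition~13]{EW25}, and the principal axes of an almost extremal norm were already exploited in \cite[Section~2]{Boc03}. That there is a norm which is extremal up to $O(t)$ and has eccentricity $O(t^{1-d})$ is \cite[Corollary~2.8]{CS26}, and we pass from such a norm to the H\"older estimate in the same way as that paper. The successive choice of orthogonal vectors on which a norm is extremal is familiar from the variational description of eigenvalues and from textbook proofs of the Dvoretzky--Rogers lemma. Our contribution is Lemma~\ref{lem:flag-norm} and its proof. None of the results cited above is assumed in what follows.

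Section~\ref{sec:problem} fixes the notation and states the theorem to be proved. Section~\ref{sec:prelim} recalls the description of $\rho$ by norms. The construction is carried out in Section~\ref{sec:norms}. It is applied to H\"older continuity in Section~\ref{sec:hoelder} and to trajectory bounds in Section~\ref{sec:trajectory}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Problem Statement}
\label{sec:problem}

Throughout, $\K$ is $\R$ or $\C$ and $d\geq1$. We write $\norm{\cdot}_2$ for the Euclidean norm on $\K^d$. A norm $v$ on $\K^d$ and the operator norm it induces on $\K^{d\times d}$ share the same symbol. Let $\calH(d)$ be the space of nonempty compact subsets of $\K^{d\times d}$, with the Hausdorff metric $d_H$ that comes from $\norm{\cdot}_2$. For $\calM\in\calH(d)$ put $v(\calM):=\max\{v(A)\setsep A\in\calM\}$. Let $\calS_k(\calM)$ be the set of all products of $k$ factors from $\calM$, with $\calS_0(\calM):=\{I\}$. The joint spectral radius is
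\begin{equation*}
  \rho(\calM):=\lim_{k\to\infty}\norm{\calS_k(\calM)}_2^{1/k}.
\end{equation*}

We say that $\rho$ is \emph{H\"older continuous at $\calM$} with exponent $\alpha$ if
\begin{equation*}
  \limsup_{\calN\to\calM}\frac{\abs{\rho(\calN)-\rho(\calM)}}{d_H(\calM,\calN)^{\alpha}}<\infty .
\end{equation*}
It is \emph{locally H\"older continuous} with exponent $\alpha$ if the same quotient is bounded whenever $\calM\neq\calN$ both range over a compact subset of $\calH(d)$. Our goal is the following result.

\begin{thm}[Epperlein and Wirth {\cite[Theorem~23]{EW25}}]
\label{thm:EW}
The joint spectral radius is H\"older continuous at $\calM\in\calH(d)$
\begin{enumerate}[(i)]
\item with exponent $\frac1d$, if $\rho(\calM)=0$;
\item with exponent $\frac{1}{d^2+d}$, for arbitrary $\calM$;
\item with exponent $\frac{1}{d+\varepsilon}$ for each $\varepsilon>0$, if $\calM$ is finite.
\end{enumerate}
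\end{thm}

We will not distinguish these cases. Instead we bound $\rho(\calN)-\rho(\calM)$ from above by an expression that is symmetric in $\calM$ and $\calN$. The lower bound then needs no argument of its own.

\section{Preliminaries}
\label{sec:prelim}

The only fact about $\rho$ that we need is the following one. We include its standard proof.

\begin{lem}[Rota and Strang \cite{RS60}]
\label{lem:RS}
Let $\calM\in\calH(d)$. Every norm $v$ on $\K^d$ satisfies $\rho(\calM)\leq v(\calM)$. For every $a>\rho(\calM)$ there is a norm $v$ on $\K^d$ with $v(\calM)\leq a$.
\end{lem}

\begin{proof}
The first claim follows from $v(\calS_k(\calM))\leq v(\calM)^k$ and the equivalence of norms. For the second, note that $a^{-k}\norm{\calS_k(\calM)}_2\to0$. Hence
\begin{equation*}
  v(x):=\sup\{a^{-k}\norm{Sx}_2\setsep k\geq0,\ S\in\calS_k(\calM)\}
\end{equation*}
is finite, and it is a norm because $v(x)\geq\norm{x}_2$. If $A\in\calM$ and $S\in\calS_k(\calM)$, then $SA\in\calS_{k+1}(\calM)$. Thus $v(Ax)\leq a\,v(x)$.
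\end{proof}

We also note that if a norm $w$ satisfies $\norm{x}_2\leq w(x)\leq C\norm{x}_2$ for all $x\in\K^d$, then the operator norms satisfy
\begin{equation}
\label{eq:compare}
  C^{-1}\norm{A}_2\leq w(A)\leq C\norm{A}_2,\qquad A\in\K^{d\times d}.
\end{equation}

\section{Flags and norms}
\label{sec:norms}

The norm $v$ from Lemma~\ref{lem:RS} may be arbitrarily far from the Euclidean norm, so a small perturbation of $\calM$ may be large when measured in $v$. The next lemma replaces $v$ by a norm whose eccentricity is under control, at a small cost in operator norms. No matrix set enters the construction.

\begin{lem}
\label{lem:flag-norm}
Let $v$ be a norm on $\K^d$ and let $0<t<1$. There is a norm $w$ on $\K^d$ such that
\begin{enumerate}[(i)]
\item $\displaystyle \norm{x}_2\leq w(x)\leq\frac{t^{1-d}}{1-t}\norm{x}_2$ \quad for all $x\in\K^d$,
\item $\displaystyle w(A)\leq v(A)+\frac{2t}{1-t}\norm{A}_2$ \quad for all $A\in\K^{d\times d}$.
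\end{enumerate}
\end{lem}

\begin{proof}
For $j=1,\ldots,d$ in turn, let $V_j:=\{b_1,\ldots,b_{j-1}\}^{\perp}$, so that $V_1=\K^d$, and let $b_j$ minimize $v$ on the sphere $\{x\in V_j\setsep\norm{x}_2=t^{j-1}\}$. Then $b_1,\ldots,b_d$ is an orthogonal basis of $\K^d$ and $V_1\supseteq\cdots\supseteq V_d$. Define
\begin{equation*}
  K_j:=\{x\in V_j\setsep v(x)\leq v(b_j)\},\qquad K:=\conv(K_1\cup\cdots\cup K_d).
\end{equation*}
The set $K$ is compact, convex and balanced, and it contains $b_1,\ldots,b_d$. It is therefore the closed unit ball of a norm $w$, and $w(b_j)\leq1$ for all $j$. The minimality of $b_j$ and the inclusion $K_j\subseteq K$ give, by homogeneity,
\begin{alignat}{2}
  \norm{x}_2&\leq t^{j-1} &\qquad&\text{for } x\in K_j, \label{eq:small}\\
  w(y)&\leq v(y)/v(b_j) &&\text{for } y\in V_j. \label{eq:section}
\end{alignat}

(i) By \eqref{eq:small}, $K$ lies in the Euclidean unit ball, which is the first inequality. If $x=\sum_{i=1}^d\xi_ib_i$, then $\abs{\xi_i}\leq t^{1-i}\norm{x}_2$ by orthogonality. Hence
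\begin{equation*}
  w(x)\leq\sum_{i=1}^d\abs{\xi_i}\leq\frac{t^{1-d}}{1-t}\norm{x}_2 .
\end{equation*}

(ii) By convexity it is enough to bound $w(Ax)$ for $x\in K_1\cup\cdots\cup K_d$. Let $j$ be the \emph{smallest} index with $x\in K_j$. For $i<j$ the vector $x$ lies in $V_i$ but not in $K_i$, and so
\begin{equation}
\label{eq:record}
  v(b_i)<v(x)\leq v(b_j),\qquad i<j .
\end{equation}
Write $Ax=y+\sum_{i<j}\beta_ib_i$ with $y\in V_j$. Orthogonality and \eqref{eq:small} give $\abs{\beta_i}\leq t^{1-i}\norm{Ax}_2\leq t^{j-i}\norm{A}_2$. Therefore
\begin{equation*}
  \sigma:=\sum_{i<j}\abs{\beta_i}\leq\frac{t}{1-t}\norm{A}_2 .
\end{equation*}
From $v(x)\leq v(b_j)$ and \eqref{eq:record} we get
\begin{equation*}
  v(y)\leq v(Ax)+\sum_{i<j}\abs{\beta_i}\,v(b_i)\leq\bigl(v(A)+\sigma\bigr)\,v(b_j).
\end{equation*}
Now \eqref{eq:section} yields $w(y)\leq v(A)+\sigma$, and thus $w(Ax)\leq w(y)+\sigma\leq v(A)+2\sigma$.
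\end{proof}

\section{Local and pointwise H\"older continuity}
\label{sec:hoelder}

It remains to choose $t$ so that the two losses in Lemma~\ref{lem:flag-norm} are of the same size.

\begin{thm}
\label{thm:main}
Let $\calM,\calN\in\calH(d)$ and $L>0$ with $\norm{\calM}_2\leq L$ and $\norm{\calN}_2\leq L$. Then
\begin{equation*}
  \abs{\rho(\calM)-\rho(\calN)}\leq4\,L^{1-1/d}\,d_H(\calM,\calN)^{1/d}.
\end{equation*}
\end{thm}

\begin{proof}
Define $t\geq0$ by $d_H(\calM,\calN)=Lt^d$, so that the right-hand side equals $4Lt$. If $t=0$, the two sets coincide. If $t\geq\frac14$, the claim holds because both radii lie in $[0,L]$. So let $0<t<\frac14$.

Fix $a>\rho(\calM)$. By Lemma~\ref{lem:RS} there is a norm $v$ with $v(\calM)\leq a$. Let $w$ be the norm that Lemma~\ref{lem:flag-norm} provides for $v$ and $t$. Given $B\in\calN$, choose $A\in\calM$ with $\norm{B-A}_2\leq Lt^d$. By Lemma~\ref{lem:flag-norm} and \eqref{eq:compare},
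\begin{equation*}
  w(B)\leq w(A)+w(B-A)\leq a+\frac{2t}{1-t}L+\frac{t^{1-d}}{1-t}Lt^d=a+\frac{3Lt}{1-t}\leq a+4Lt .
\end{equation*}
Hence $\rho(\calN)\leq w(\calN)\leq a+4Lt$. Letting $a$ decrease to $\rho(\calM)$ gives $\rho(\calN)-\rho(\calM)\leq4Lt$. Exchanging $\calM$ and $\calN$ completes the proof.
\end{proof}

\begin{cor}
\label{cor:hoelder}
The joint spectral radius is locally H\"older continuous on $\calH(d)$ with exponent $\frac1d$. It is H\"older continuous at every $\calM\in\calH(d)$ with every exponent $\alpha\in(0,\frac1d]$. In particular, Theorem~\ref{thm:EW} holds.
\end{cor}

\begin{proof}
The function $\calM\mapsto\norm{\calM}_2=d_H(\calM,\{0\})$ is bounded on compact subsets of $\calH(d)$, so the first claim follows from Theorem~\ref{thm:main}. Now fix $\calM$ and put $L:=\norm{\calM}_2+1$. If $d_H(\calM,\calN)\leq1$, then $\norm{\calN}_2\leq L$, and for $0<\alpha\leq\frac1d$ the theorem gives
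\begin{equation*}
  \abs{\rho(\calM)-\rho(\calN)}\leq4L^{1-1/d}\,d_H(\calM,\calN)^{\alpha}.
\end{equation*}
Each of the exponents in Theorem~\ref{thm:EW} is at most $\frac1d$.
\end{proof}

\begin{rem}
As is well known, the exponent $\frac1d$ is optimal already for single matrices. Let $J$ be the nilpotent upper Jordan block of size $d$, and let $J_\delta$ be obtained by placing $\delta>0$ in its lower left corner. Then $J_\delta^d=\delta I$. Hence $\rho(\{J_\delta\})-\rho(\{J\})=\delta^{1/d}$, while $d_H(\{J_\delta\},\{J\})=\delta$.
\end{rem}

\section{Trajectory bounds}
\label{sec:trajectory}

Both \cite{EW25} and \cite{CS26} reach H\"older continuity by way of bounds for long products. We did not need such bounds, but they follow from the same lemma. The next statement is Conjecture~3\,(L3) of \cite{EW25} for the Euclidean norm. It is proved in \cite[Theorem~2.1]{CS26}, where the constant for $d\geq2$ is $d\,(2ed^2/(d-1))^{d-1}$.

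\begin{cor}
\label{cor:trajectory}
Let $\calM\in\calH(d)$ with $\rho(\calM)=1$, and let $L:=\norm{\calM}_2$. Then
\begin{equation*}
  \norm{S}_2\leq18\,(Lk)^{d-1}\qquad\text{for all } k\geq1 \text{ and } S\in\calS_k(\calM).
\end{equation*}
\end{cor}

\begin{proof}
We have $L\geq\rho(\calM)=1$, with equality if $d=1$. Thus $L\leq L^{d-1}$, which settles $k=1$. For $k\geq2$ put $t:=\frac{1}{Lk}\leq\frac1k$, so that $\frac{1}{1-t}\leq2$ and $\frac{2tL}{1-t}\leq\frac{2}{k-1}$. Given $a>1$, choose a norm $v$ with $v(\calM)\leq a$ and take $w$ from Lemma~\ref{lem:flag-norm}. By \eqref{eq:compare},
\begin{equation*}
  \norm{S}_2\leq\frac{t^{1-d}}{1-t}\,w(\calM)^k\leq2(Lk)^{d-1}\Bigl(a+\frac{2}{k-1}\Bigr)^k .
\end{equation*}
As $a$ decreases to $1$, the last factor tends to $\bigl(\frac{k+1}{k-1}\bigr)^k$. This equals $9$ for $k=2$, and it decreases in $k$ because its logarithm is $2\sum_{m\geq0}k^{-2m}/(2m+1)$.
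\end{proof}

\section{Conclusion}
\label{sec:conclusion}

H\"older continuity of the joint spectral radius has been reduced to one elementary statement about norms on $\K^d$. The argument is the same for real and complex matrices, for finite and infinite sets, and for reducible and irreducible ones. It does not address the finer results of \cite{EW25} on inflations, which involve the reducibility index, or the pointwise Lipschitz lower bound conjectured there.

For singletons, Elsner's theorem \cite[Theorem~IV.1.3]{SS90} gives the inequality of Theorem~\ref{thm:main} with $2^{1-1/d}$ in place of $4$. Up to an absolute factor, the joint spectral radius therefore obeys the same perturbation bound as the ordinary spectral radius. We have not tried to find the best constant.

\end{document}
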